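\documentclass[12pt]{amsart}

\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Intro}{Theorem}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem*{Rem}{Remark}
\newtheorem{Conj}{Conjecture}

\allowdisplaybreaks

\begin{document}

\title{Opposite Splitting Subspaces and Zaremba's Conjecture}
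\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the number of pairs of $m$-dimensional splitting subspaces in general position, for any $m\geq2$ and any linear operator over a fixed large finite field. This proves the analogue of the polynomial Zaremba conjecture in every block size $m\geq 2$, with no exceptional denominators.
\end{abstract}

\maketitle

\section{Introduction}
We prove, in every block size larger than one, an analogue of Zaremba's conjecture for polynomials, a problem going back to Niederreiter \cite{Ni87} and to Mesirov and Sweet \cite{MS}. The problem is a two-sided version of Niederreiter's question on splitting subspaces \cite{Ni95}, which was answered for field extensions by Chen and Tseng \cite{CT} and for all operators by Ram \cite{Ram}. We begin with the objects to be counted.

\begin{Def}
Let $T$ be a linear operator on a vector space $V$ of dimension $mn$ over $\F_q$. For an $m$-dimensional subspace $W$, put $W_k=W+TW+\cdots+T^{k-1}W$ and $W_0=\{0\}$. Then $W$ is a $T$-\emph{splitting subspace} if $W_n=V$. Two splitting subspaces $W,W'$ are \emph{opposite} if
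\begin{align}\label{opposite}
W_{n-k}\oplus W'_k=V\quad\text{for}\quad 0\leq k\leq n.
\end{align}
Let $S(T)$ be the number of splitting subspaces and $N(T)$ the number of ordered opposite pairs.
\end{Def}

A splitting subspace puts $T$ in block companion form. An opposite pair puts $T$ in block tridiagonal form with invertible off-diagonal blocks. For example, let $m=1$. If $S(T)>0$, then $T$ is multiplication by $x$ on some $\F_q[x]/(f)$. The lines spanned by $1$ and $g$ are opposite exactly when $g$ is prime to $f$ and all partial quotients of the continued fraction of $g/f$ have degree one. The polynomial Zaremba conjecture (see \cite{Bl,Fr,Ma}) says that every $f$ has such a numerator when $q>2$. In other words:

\begin{Conj}\label{zaremba}
If $m=1$ and $q>2$, then $S(T)>0$ implies $N(T)>0$.
\end{Conj}

Friesen \cite{Fr}, improving on Blackburn \cite{Bl}, proved this for $n\leq q/2$. When $q$ is fixed and $n$ grows, opposite pairs become exponentially rare, and this is the range we treat. Write $\pi_j=\prod_{i=1}^{j}(1-q^{-i})$.

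\begin{Intro}
For each $m\geq2$ there are constants $q_0,c>0$ such that the following holds for all $q\geq q_0$, all $n\geq1$ and all $T$. If $S(T)>0$, then $N(T)>0$, and
\begin{align}\label{formula}
N(T)=S(T)^2\,\frac{\pi_m^{\,n}}{\pi_{2m-1}}\left(1+O_m(q^{1-cn})\right).
\end{align}
\end{Intro}

\noindent
This is Corollary \ref{pairs} to our main result, Theorem \ref{main}. That theorem also shows that, over every finite field, every polynomial has an $m\times m$ matrix numerator satisfying Zaremba's condition with a bound depending only on $m$ (Corollary \ref{numerators}). We do not prove Conjecture \ref{zaremba} itself, and our $q_0$ is very large.

Over the integers, Bourgain and Kontorovich \cite{BK} proved Zaremba's conjecture for almost all denominators. From Moshchevitin, Murphy and Shkredov \cite{MMS} we take the plan of dividing a continued fraction into two nearly independent ends and a middle. The middle is the main difficulty. Recent preprints of Shkredov \cite{Sh} and Zhang \cite{Zh} announce the integer conjecture, treating the middle by a Diophantine argument. Our treatment is different and uses no results from these papers.

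In the next section we translate \eqref{opposite} into conditions on a lattice and study them for a random lattice. We then transfer the answer to the finite problem. Last, we specialize to field extensions and to matrix numerators.

\section{Lattices}
From now on $m\geq2$. The positive constants $c,C,\ldots$, and all implied constants, depend only on $m$.

Let $R=\F_q[x]$ and $K=\F_q((1/x))$, with $|x|=q$ and $\OO=\{y\in K:|y|\leq1\}$. The norm of a vector or matrix is the largest norm of an entry. We write elements of $K^{2m}$ as rows $(a,b)$ with $a,b\in K^m$. A \emph{lattice} is a set $R^{2m}g$ with $g\in\GL_{2m}(K)$. The group $G=\SL_{2m}(K)$ acts on functions of lattices by $(g\phi)(\Lambda)=\phi(\Lambda g)$. For $Z\in\Mat_m(K)$ let
\begin{align*}
u(Z)=\begin{pmatrix}1&Z\\0&1\end{pmatrix},\qquad v(Z)=\begin{pmatrix}1&0\\Z&1\end{pmatrix}.
\end{align*}
With $E_{ij}$ the matrix units, put $u_i(y)=u(yE_{ii})$ and $v_i(y)=v(yE_{ii})$. These generate a copy $H_i$ of $\SL_2(K)$ acting on the coordinates $(a_i,b_i)$. The groups $H_1$ and $H_2$ commute.

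\begin{Def}
For an integer $k$, let $t_k=n-2k$ and
\begin{align*}
B_k=\{(a,b)\in K^{2m}:|a|<q^k,\ |b|<q^{n-k}\}.
\end{align*}
Set $e_k(\Lambda)=1$ if $\Lambda\cap B_k=\{0\}$, and $e_k(\Lambda)=0$ otherwise. For a finite set $I$, let $e_I=\prod_{k\in I}e_k$.
\end{Def}

Any matrix preserving $B_k$ fixes $e_k$. In particular,
\begin{align}\label{invariance}
u(Z)e_k=e_k\ \text{ if }|Z|\leq q^{t_k},\qquad v(Z)e_k=e_k\ \text{ if }|Z|\leq q^{-t_k}.
\end{align}

We use two probability spaces. Make $V$ an $R$-module with $x$ acting as $T$. The first space is $Y=V^m\times V^m$, with the uniform measure and expectation $\E$. To a pair of columns $(w,w')\in Y$ attach the lattice
\begin{align*}
\Lambda(w,w')=\{(a,b)\in R^{2m}:aw'+bw=0\}.
\end{align*}
In this way a function of lattices becomes a function on $Y$. The group $\SL_{2m}(R)$ permutes $Y$ compatibly with its action on lattices. For example,
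\begin{align*}
\Lambda(w,w')u(Z)=\Lambda(w,w'-Zw),\qquad \Lambda(w,w')v(Z)=\Lambda(w-Zw',w').
\end{align*}
For $0\leq k\leq n$, we have $e_k=1$ exactly when the vectors $T^iw_j$ with $0\leq i<n-k$ and $T^iw'_j$ with $0\leq i<k$ form a basis of $V$. So
\begin{align}\label{dictionary}
p:=\E e_0=S(T)\,\frac{|\GL_m(\F_q)|}{q^{m^2n}},\qquad
\E\, e_0e_1\cdots e_n=N(T)\left(\frac{|\GL_m(\F_q)|}{q^{m^2n}}\right)^2.
\end{align}

The second space is the set $X$ of lattices $R^{2m}g$ with $\det g\in\F_q^\times\det(x-T)$. It contains $\Lambda(w,w')$ whenever $e_0(w,w')=1$. It is a single $G$-orbit and carries a $G$-invariant probability measure. We denote the integral over $X$ by $\av{\phi}$.

Let $X_k=\{\Lambda\in X:e_k(\Lambda)=1\}$, and let $\delta_k$ be the matrix $(a,b)\mapsto(x^ka,x^{n-k}b)$. By the Birkhoff decomposition, every $\Lambda\in X$ has the form $R^{2m}\diag(x^{d_1},\ldots,x^{d_{2m}})g\delta_k$ with $\sum d_i=0$ and $g\in\GL_{2m}(\OO)$. It lies in $X_k$ exactly when all $d_i$ vanish, and then
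\begin{align}\label{reduced}
\Lambda=R^{2m}g\delta_k\quad\text{for some }g\text{ with }|g-1|<1.
\end{align}
The orbits in $X$ of the stabilizer of $B_k$ in $G$ correspond to vector bundles of rank $2m$ and degree $0$ on $\mathbb{P}^1$, and $X_k$ is the orbit of the trivial bundle. The measure of an orbit is proportional to $1/|\mathrm{Aut}|$. By Siegel's formula \cite{HN}, these numbers have sum
\begin{align*}
\frac{q^{1-4m^2}}{q-1}\prod_{i=2}^{2m}\frac{1}{(1-q^{-i})(1-q^{1-i})}.
\end{align*}
Since $|\GL_{2m}(\F_q)|=q^{4m^2}\pi_{2m}$, we get
\begin{align*}
\rho:=\av{e_k}=\pi_{2m-1}.
\end{align*}
Note that $\pi_j>0.28$ for all $j$ and $q$.

\begin{Def}
Let $\kappa_j$ be the probability that the block Hankel matrix $(\Theta_{i+i'-1})_{1\leq i,i'\leq j}$ is invertible, for independent uniform $\Theta_1,\ldots,\Theta_{2j-1}\in\Mat_m(\F_q)$.
\end{Def}

For example, $\kappa_1=\pi_m$. We can impose any set of conditions exactly on $X$, but only the first half of them on $Y$.

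\begin{Prop}\label{exact}
Let $I=\{k_0<\cdots<k_r\}$. Then $\av{e_I}=\rho\prod_{i=1}^r\kappa_{k_i-k_{i-1}}$. If $k_0=0$ and $k_r\leq n/2$, then also $\E e_I=p\prod_{i=1}^r\kappa_{k_i-k_{i-1}}$.
\end{Prop}

\begin{proof}
Fix $k$ and $j\geq1$. Let $\mathcal{U}$ be the finite group of all $u(x^{t_k}\Theta)=\delta_k^{-1}u(\Theta)\delta_k$ with $\Theta=\sum_{i=1}^{2j-1}\Theta_ix^{-i}$. It fixes $e_i$ for all $i\leq k$, and it lies in $\SL_{2m}(R)$ if $k+j\leq n/2$. By induction on $r$, it is enough to show that $\avg_{g\in\mathcal{U}}e_{k+j}(\Lambda g)=\kappa_j$ for every $\Lambda\in X_k$.

Let $\mathcal{K}=\{\delta_k^{-1}g\delta_k:g\in\GL_{2m}(\OO),\ |g-1|<1\}$, and let $\mathcal{K}'$ be the subgroup preserving $B_{k+j}$. It consists of the elements for which the upper right block of $g$ has norm at most $q^{-2j}$. Thus every coset in $\mathcal{K}/\mathcal{K}'$ contains exactly one element of $\mathcal{U}$, and we may average over $\mathcal{K}$ instead. By \eqref{reduced}, the average is then the same as for $\Lambda=R^{2m}\delta_k$. Finally, $e_{k+j}(R^{2m}u(\Theta)\delta_k)=1$ means that no nonzero $(a,b)\in R^{2m}$ has $|a|<q^j$ and $|a\Theta+b|<q^{-j}$. This says that the block Hankel matrix is invertible.
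\end{proof}

\begin{Def}
For an integer $L\geq1$, let $G_L=\{g\in G:|g-1|\leq q^{-L}\}$. A function has \emph{level} $L$ if it is fixed by $G_L$.
\end{Def}

For example, $e_k$ has level $L$ whenever $L\geq|t_k|$. If $\phi$ has level $L$ and $|g|,|g^{-1}|\leq q^r$, then $g\phi$ has level $L+2r$.

The next lemma is a standard estimate of Kazhdan and Howe (see \cite{BHV,HT}). We include the proof to show that it is uniform in $q$. Write $\Cov(\phi,\phi')=\langle\phi\overline{\phi'}\rangle-\av{\phi}\overline{\av{\phi'}}$.

\begin{Lem}\label{mixing}
Let $\phi,\phi'\in L^2(X)$ and $i\in\{1,2\}$.
\begin{enumerate}
\item[(a)] Let $t,t',j$ be integers with $t-t'\geq2j-1\geq1$. If $\phi$ is fixed by $u_i(y)$ for $|y|\leq q^t$, and $\phi'$ is fixed by $v_i(y)$ for $|y|\leq q^{-t'}$, then $|\Cov(\phi,\phi')|\leq2q^{-j/2}\|\phi\|\|\phi'\|$.
\item[(b)] If $\phi,\phi'$ have level $L$ and $g\in H_i$, then $|\Cov(g\phi,\phi')|\leq2(q^L/|g|)^{1/2}\|\phi\|\|\phi'\|$.
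\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $\phi,\phi'$ lie in the space $L_0^2(X)$ of functions of mean zero. The maps adding a linear combination of $a_i$ and $b_i$ to a fixed third coordinate form a subgroup $K^2$ of $G$, normalized by $H_i$. A vector fixed by this subgroup is fixed by $G$, by the Mautner phenomenon \cite[\S1.4]{BHV}. So its spectral measure on $L_0^2(X)$ gives no mass to the trivial character. Projectivizing, we get an $H_i$-equivariant projection-valued measure $\Pi$ on $\mathbb{P}^1(K)$, where $u_i(y)$ adds $y$ to the coordinate $z$ and $v_i(y)$ adds $y$ to $1/z$.

The set $\Omega=\{|z|\leq q^{t-j}\}$ has $q^j$ disjoint images under elements fixing $\phi$. Hence $\|\Pi(\Omega)\phi\|\leq q^{-j/2}\|\phi\|$. Its complement $\Omega'=\{|1/z|\leq q^{j-t-1}\}$ has at least $q^j$ disjoint images under elements fixing $\phi'$. Hence $\|\Pi(\Omega')\phi'\|\leq q^{-j/2}\|\phi'\|$. As $\Pi(\Omega)+\Pi(\Omega')=1$, this proves (a).

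For (b), let $|g|=q^r$; we may assume $r>L$. Write $g=g_1\diag(x^r,x^{-r})g_2$ in $H_i$, with $g_1,g_2\in\SL_2(\OO)$. Now apply (a) to $\diag(x^r,x^{-r})g_2\phi$ and $g_1^{-1}\phi'$, with $t=2r-L$, $t'=L$ and $j=r-L$.
\end{proof}

We next show that a long run of conditions nearly separates what comes before it from what comes after it. Let $D=\{\diag(s,s^{-1}):s\in\OO^\times\}\subset H_1$.

\begin{Lem}\label{forget}
Let $J\geq1$ and $I=\{k,k+J,\ldots,k+rJ\}$. For $i\in I$, let $F_i:X\to[0,1]$ be fixed by the stabilizer of $B_i$ in $H_1$, and put $F=\prod_{i\in I}F_i$. Let $\alpha,\beta:X\to[-1,1]$. Suppose that $\alpha$ is fixed by $u_1(y)$ for $|y|\leq q^{t_k}$, and that $\beta$ is fixed by $D$ and by $v_1(y)$ for $|y|\leq q^{-t_{k+rJ}}$. Then
\begin{align*}
\left|\av{\alpha F\beta}\av{F}-\av{\alpha F}\av{F\beta}\right|\leq\left(2q^{-J/2}\right)^r.
\end{align*}
\end{Lem}

\begin{proof}
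For $i\in I$, the products $u_1(y)\,d\,v_1(y')$ with $|y|\leq q^{t_i}$, $d\in D$ and $|y'|\leq q^{-t_i-1}$ form an Iwahori subgroup of $H_1$. It preserves $B_i$, and its Haar measure is the product of those of the three factors. Let $Q_i$ be the average over this group. It is an orthogonal projection commuting with multiplication by $F_i$.

Suppose that $\gamma$ is fixed by $D$ and by these $v_1(y')$. Then $Q_i\gamma$ is the average of $\gamma$ over the $u_1(y)$ alone. The latter fix $\alpha F_kF_{k+J}\cdots F_i$, so
\begin{align*}
\av{\alpha F_kF_{k+J}\cdots F_i\,\gamma}=\av{\alpha F_kF_{k+J}\cdots F_i\,Q_i\gamma}.
\end{align*}
Moreover, $F_iQ_i\gamma$ satisfies the same hypothesis with $i-J$ in place of $i$. Starting from $\gamma=\beta$, we obtain $\av{\alpha F\beta}=\av{\alpha\,\mathcal{L}\beta}$, where
\begin{align*}
\mathcal{L}=F_k(Q_kQ_{k+J})F_{k+J}(Q_{k+J}Q_{k+2J})\cdots(Q_{k+(r-1)J}Q_{k+rJ})F_{k+rJ}.
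\end{align*}
The same identity holds with $\alpha$ or $\beta$ replaced by $1$.

Each $Q_iQ_{i+J}$ is a contraction that fixes the constants and preserves $L_0^2(X)$. There its norm is at most $2q^{-J/2}$, by Lemma \ref{mixing}(a) with $t=t_i$ and $t'=t_{i+J}+1$. So its exterior square has norm at most $2q^{-J/2}$. The $F_i$ are contractions, and therefore $\|\wedge^2\mathcal{L}\|\leq(2q^{-J/2})^r$. The $2\times2$ determinant in the statement is the inner product of $\alpha\wedge1$ with $(\wedge^2\mathcal{L})(\beta\wedge1)$.
\end{proof}

Finally, the two spaces agree on functions of small level. The proof is in Appendix \ref{appendix}.

\begin{Lem}\label{equi}
There are $C_0,c_0>0$ such that, if $\Phi:X\to[0,1]$ has level $L$, then
\begin{align*}
\left|\E\,e_0\Phi-p\av{\Phi}\right|\leq q^{C_0L-c_0n}.
\end{align*}
\end{Lem}

\section{Solution to the Counting Problem}
To include small fields, we impose \eqref{opposite} only at every $J$-th step. Fix $J\geq1$ with $q^J\geq2^{100}$. Write $n=rJ+J'$ with $1\leq J'\leq J$, and let
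\begin{align*}
I=\{0,J,2J,\ldots,rJ,n\}.
\end{align*}
Proposition \ref{exact} and Lemma \ref{mixing}(a) give $\rho\kappa_J=\av{e_0e_J}\geq\rho^2-2q^{-J/2}$, so
\begin{align}\label{quarter}
\kappa_J\geq1/4.
\end{align}

Let $h$ be a multiple of $J$ with $|n-2h|\leq J$, and let $\ell\leq n/20$ be a positive multiple of $J$. The two \emph{ends} of $I$ are
\begin{align*}
I^-=\{k\in I:k\leq h-\ell\},\qquad I^+=\{k\in I:k\geq h+\ell\}.
\end{align*}
Put $\eps=q^{-\ell}$, $\kappa=\kappa_J^{\ell/J}$ and $\lambda=\kappa^2/\rho\leq4$. Our first lemma says that the ends are nearly independent. The second says that the conditions between them contribute the factor $\lambda$.

\begin{Lem}\label{ends}
We have $\E\,e_{I^-}e_{I^+}=\E e_{I^-}\cdot\E e_{I^+}+O(q^{-(\ell-1)/8})$.
\end{Lem}

\begin{Lem}\label{middle}
We have $\E e_I=\lambda\,\E\,e_{I^-}e_{I^+}+O(q^{-\ell/16}+q^{19C_0\ell-c_0n/4})$.
\end{Lem}

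We prove both at the end of this section. They yield our main result.

\begin{Thm}\label{main}
Let $m\geq2$. There is $c_1>0$ such that, for all $q,J$ with $q^J\geq2^{100}$, all $n$ and all $T$,
\begin{align*}
\E e_I=p^2\,\frac{\kappa_J^{\,r}\kappa_{J'}}{\pi_{2m-1}}+O(q^{J-c_1n}).
\end{align*}
\end{Thm}

\begin{Cor}[Opposite splitting subspaces]\label{pairs}
There are $q_0,c>0$ such that, if $q\geq q_0$ and $S(T)>0$, then \eqref{formula} holds and $N(T)>0$.
\end{Cor}

\begin{proof}
For $0\leq k\leq n$, the condition $e_k=1$ on $Y$ is the nonvanishing of a determinant of degree $mn$ in the coordinates of $(w,w')$. This determinant is a nonzero function: take for $w$ a basis of a splitting subspace, and $w'=T^{n-k}w$.

A nonzero polynomial function of degree $d$ over $\F_q$ is nonzero on a proportion at least $q^{-d/(q-1)}$ of its domain, by the minimum distance of the generalized Reed--Muller codes \cite{KLP}. So $p\geq q^{-mn/(q-1)}$, and $p^2\pi_m^n\geq q^{-c_1n/2}$ if $q_0$ is large. Now Theorem \ref{main} with $J=1$, together with \eqref{dictionary}, gives \eqref{formula} with $c=c_1/2$.

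It follows that $N(T)>0$ for all $n$ larger than some $n_0=n_0(m)$. For $n\leq n_0$, the product of the $n+1$ determinants is a nonzero polynomial of degree at most $mn_0(n_0+1)$. It has a nonzero value on $Y$ once $q_0$ exceeds this degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=\min(1/20,\,c_0/(152C_0))$ and $c_1=\min(\delta/16,\,c_0/8)$. If $\delta n<J$, there is nothing to prove. Otherwise let $\ell$ be the largest multiple of $J$ not exceeding $\delta n$. The errors in both lemmas are then $O(q^{J-c_1n})$.

Proposition \ref{exact} applies to $I^-$. It also applies to $I^+$ after exchanging $w$ and $w'$, which replaces $k$ by $n-k$. Hence
\begin{align*}
\lambda\,\E e_{I^-}\cdot\E e_{I^+}=\frac{\kappa_J^{2\ell/J}}{\rho}\cdot p^2\kappa_J^{r-2\ell/J}\kappa_{J'}=p^2\,\frac{\kappa_J^{\,r}\kappa_{J'}}{\pi_{2m-1}},
\end{align*}
as required.
\end{proof}

In the two remaining proofs, $\psi(y)$ denotes a fixed nontrivial additive character of $\F_q$ evaluated at the coefficient of $x^{-1}$ in $y\in K$.

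\begin{proof}[Proof of Lemma \ref{ends}]
We work in $L^2(Y)$, with inner product $(\ ,\ )$. Let $\alpha=e_{I^-}$ and $\beta=e_{I^+}$. By \eqref{invariance}, $u(Z)$ fixes $\alpha$ and $v(Z)$ fixes $\beta$ for all $Z\in\Mat_m(R)$ with $|Z|\leq q^\ell$.

Decompose $\beta=\sum_\Theta\beta_\Theta$, where $\Theta\in\Mat_m(K)$, $|\Theta|<1$, and
\begin{align*}
v(Z)\beta_\Theta=\psi(\tr Z\Theta)\,\beta_\Theta\quad\text{for all}\quad Z\in\Mat_m(R).
\end{align*}
Only frequencies with $|\Theta|\leq q^{-\ell-2}$ occur. For $1\leq j\leq m$, let $\beta^{(j)}$ be the sum of those $\beta_\Theta$ with $\Theta\neq0$ for which row $j$ is the first row of $\Theta$ of largest norm. Then $\beta=\beta_0+\sum_j\beta^{(j)}$, and each $\beta^{(j)}$ has norm at most $1$ and is fixed by $v(Z)$ for $|Z|\leq q^\ell$.

Fix $j$ and choose $i\neq j$. For $y\in R$, let $\zeta(y)$ be the matrix $(a,b)\mapsto(a(1+yE_{ij}),b)$. Since $\zeta(y)^{-1}v(Z)\zeta(y)=v(Z(1+yE_{ij}))$, it takes the frequency $\Theta$ to $(1+yE_{ij})\Theta$. Suppose that $1\leq\deg y\leq\ell$ and that $\Theta$ occurs in $\beta^{(j)}$. Then the new frequency still has norm less than $1$, and its row $i$ is strictly the largest. So
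\begin{align}\label{orthogonal}
(\zeta(y)\beta^{(j)},\beta^{(j)})=0\quad\text{for}\quad1\leq\deg y\leq\ell.
\end{align}

Let $y,y'$ range over the polynomials of degree at most $d=\lfloor\ell/2\rfloor$. We have the identity
\begin{align*}
v(y'E_{1j})^{-1}\,u(yE_{i1})\,v(y'E_{1j})=u(yE_{i1})\,\zeta(yy').
\end{align*}
Since $v(y'E_{1j})$ fixes $\beta^{(j)}$, averaging over $y'$ gives, for $y\neq0$,
\begin{align*}
\left|(u(yE_{i1})\beta^{(j)},\beta^{(j)})\right|^2\leq\Big\|\avg_{y'}\zeta(yy')\beta^{(j)}\Big\|^2=\avg_{y'}\,(\zeta(yy')\beta^{(j)},\beta^{(j)})\leq q^{-d}.
\end{align*}
The last step holds because only constant $y'$ contribute, by \eqref{orthogonal}. Since $u(yE_{i1})$ fixes $\alpha$,
\begin{align*}
|(\alpha,\beta^{(j)})|^2\leq\Big\|\avg_y u(yE_{i1})\beta^{(j)}\Big\|^2=\avg_y\,(u(yE_{i1})\beta^{(j)},\beta^{(j)})\leq2q^{-d/2}.
\end{align*}

Thus $(\alpha,\beta)=(\alpha,\beta_0)+O(q^{-d/4})$. The same argument with $w$ and $w'$ exchanged gives $(\alpha,\beta_0)=(\alpha_0,\beta_0)+O(q^{-d/4})$, where $\alpha_0$ is the average of $\alpha$ over the orbits of $u(\Mat_m(R))$. Now $\alpha$ vanishes unless $w$ generates $V$, and in that case the orbit of $(w,w')$ is $\{w\}\times V^m$. So $\alpha_0$ depends only on $w$. Likewise $\beta_0$ depends only on $w'$, and therefore $(\alpha_0,\beta_0)=\E\alpha\cdot\E\beta$.
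\end{proof}

\begin{proof}[Proof of Lemma \ref{middle}]
We remove the conditions far from $h$ by applying the Cauchy--Schwarz inequality twice, once in $H_2$ and once in $H_1$. What remains has small level, so it can be estimated on $X$. Let
\begin{align*}
I_1=I\cap[h-2\ell,h-\ell],\qquad I_0=I\cap(h-\ell,h+\ell),\qquad I_2=I\cap[h+\ell,h+2\ell].
\end{align*}
We have $|t_k|\leq5\ell$ on these three sets. Put $\Delta=(e_{I_0}-\lambda)/4$, so that $|\Delta|\leq1$. We must bound
\begin{align*}
\Sigma=\E\,e_{I^-}\,\Delta\,e_{I^+}=\E\,\alpha\eta\beta.
\end{align*}
Here $\alpha$ is the product of the factors $e_k$ with $t_k\geq20\ell$, $\beta$ is the product of those with $t_k\leq-8\ell$, and $\eta$ is the product of $\Delta$ and the other factors. Note that $\alpha\leq e_0$.

\emph{Step 1: removing $\beta$.} Let $v$ range over the $v_2(y)$ with $y\in R$ and $|y|\leq q^{8\ell}$. These fix $\beta$, so
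\begin{align}\label{firstcs}
\Sigma^2\leq\E\,\Big|\avg_v v(\alpha\eta)\Big|^2=\avg_v\E\,(\alpha\cdot v\alpha)(\eta\cdot v\eta).
\end{align}
The terms with $|y|<q^{7\ell}$ contribute at most $\eps$. Fix one of the other $v$, and put $\phi=\eta\cdot v\eta$.

\emph{Step 2: removing $\alpha$.} Let $\mathsf{P}$ be the average over the $u_1(y)$ with $y\in R$ and $|y|\leq q^{20\ell}$. These fix $\alpha$. They commute with $v$, so they also fix $v\alpha$. Hence
\begin{align*}
\left|\E\,(\alpha\cdot v\alpha)\,\phi\right|^2=\left|\E\,(\alpha\cdot v\alpha)\,\mathsf{P}\phi\right|^2\leq\E\,e_0|\mathsf{P}\phi|^2.
\end{align*}
The functions $\eta$, $\phi$ and $\mathsf{P}\phi$ have levels $20\ell$, $36\ell$ and $76\ell$. By Lemma \ref{equi},
\begin{align}\label{secondcs}
\left|\E\,(\alpha\cdot v\alpha)\,\phi\right|^2\leq\|\mathsf{P}\phi\|^2+q^{76C_0\ell-c_0n}.
\end{align}
Here and below the norm is that of $L^2(X)$.

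\emph{Step 3: passing to a continuous average.} Decompose $\phi=\sum_\theta\phi_\theta$ under the compact group of all $u_1(y)$ with $y\in K$ and $|y|\leq q^{20\ell}$, where $u_1(y)\phi_\theta=\psi(\theta y)\phi_\theta$. The frequency $\theta\in K$ is defined modulo elements of norm at most $q^{-20\ell-2}$. The function $\mathsf{P}\phi$ is the sum of the $\phi_\theta$ with $\theta\in R$. Since $\phi$ is fixed by $u_1(y)$ for $|y|\leq q^{-8\ell}$, at most $q^{8\ell}$ of these are nonzero.

The group $D$ fixes every $e_k$ and commutes with $v$, so it fixes $\phi$. Therefore $\|\phi_{s^2\theta}\|=\|\phi_\theta\|$ for $s\in\OO^\times$. Let $\theta$ be a nonzero polynomial and $|s-1|<1$. If $s^2\theta$ and $\theta$ are the same frequency, then $|s-1|^2\leq|s^2-1|\leq q^{-20\ell-2}$. So there are at least $q^{10\ell}$ distinct frequencies $s^2\theta$, and $\|\phi_\theta\|^2\leq q^{-10\ell}$. This gives
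\begin{align}\label{continuous}
\|\mathsf{P}\phi\|^2\leq\|\phi_0\|^2+\eps^2.
\end{align}

\emph{Step 4: the central factors.} Put $F_k=e_k\cdot ve_k$, and for $i=1,2$ put $F_{I_i}=\prod_{k\in I_i}F_k$. Write
\begin{align*}
\phi=\phi^-\,F_{I_1}\,\Delta'\,F_{I_2}\,\phi^+,\qquad\Delta'=\Delta\cdot v\Delta,
\end{align*}
where $\phi^-$ collects the factors $F_k$ with $k<h-2\ell$, and $\phi^+$ those with $k>h+2\ell$. Proposition \ref{exact} and Lemma \ref{mixing}(a) give
\begin{align*}
\av{e_{I_1}}=\av{e_{I_2}}=\rho\kappa,\qquad\av{e_{I_1}e_{I_0}e_{I_2}}=\rho\kappa^4,\qquad\left|\av{e_{I_1}e_{I_2}}-\rho^2\kappa^2\right|\leq2\eps.
\end{align*}
So $|\av{e_{I_1}\Delta e_{I_2}}|\leq2\eps$, by the choice of $\lambda$. Since $\eps\leq2^{-100\ell/J}$, the bound \eqref{quarter} gives $\rho\kappa\geq\eps^{0.04}$. The functions $e_{I_1}$, $e_{I_2}$, $\Delta$ have level $5\ell$, and $|v|\geq q^{7\ell}$. By Lemma \ref{mixing}(b),
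\begin{align}\label{central}
\av{F_{I_i}}\geq\eps^{0.08}-2\eps\geq\eps^{0.1},\qquad
\left|\av{F_{I_1}\Delta'F_{I_2}}\right|\leq4\eps^2+2\eps\leq3\eps.
\end{align}

\emph{Step 5: the outer factors.} As $H_1$ commutes with $v$, each $F_k$ is fixed by the stabilizer of $B_k$ in $H_1$. So Lemma \ref{forget} applies to $I_1$ and to $I_2$, with error $(2q^{-J/2})^{\ell/J}\leq\eps^{0.49}$. Use it first for $I_2$, between $F_{I_1}\Delta'$ and $\phi^+$. With \eqref{central}, this gives
\begin{align*}
\left|\av{F_{I_1}\Delta'F_{I_2}\phi^+}\right|\leq\eps^{-0.1}(3\eps+\eps^{0.49})\leq2\eps^{0.39}.
\end{align*}
Use it next for $I_1$, between $\phi_0\phi^-$ and $\Delta'F_{I_2}\phi^+$. This is allowed because $\phi_0$ takes values in $[-1,1]$ and is fixed by all $u_1(y)$ with $|y|\leq q^{20\ell}$. We get
\begin{align*}
\|\phi_0\|^2=\av{\phi_0\,\phi}\leq\eps^{-0.1}(2\eps^{0.39}+\eps^{0.49})\leq\eps^{1/4}.
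\end{align*}

Combining this with \eqref{firstcs}, \eqref{secondcs} and \eqref{continuous}, we conclude that
\begin{align*}
\Sigma^2\leq\eps+\left(2\eps^{1/4}+q^{76C_0\ell-c_0n}\right)^{1/2},
\end{align*}
which is the stated bound.
\end{proof}

\section{Special Case: Field Extensions}
A \emph{block Jacobi matrix} is a block tridiagonal matrix of size $mn$ with $m\times m$ blocks, whose blocks below the diagonal are identity matrices and whose blocks above the diagonal are invertible. There are $q^{m^2(2n-1)}\pi_m^{n-1}$ of them.

\begin{Prop}\label{jacobi}
The number of block Jacobi matrices representing $T$ is $N(T)\,|\GL_m(\F_q)|$ divided by the order of the centralizer of $T$ in $\GL(V)$.
\end{Prop}

\begin{proof}
Given an opposite pair, let $V_i=W_i\cap W'_{n-i+1}$ for $1\leq i\leq n$, and $V_0=V_{n+1}=\{0\}$. By \eqref{opposite}, we have $W_i=V_1\oplus\cdots\oplus V_i$ and $W'_i=V_{n-i+1}\oplus\cdots\oplus V_n$. Hence
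\begin{align*}
TV_i\subseteq W_{i+1}\cap W'_{n-i+2}=V_{i-1}\oplus V_i\oplus V_{i+1}.
\end{align*}
The off-diagonal blocks are invertible, since $T$ induces isomorphisms $W_i/W_{i-1}\to W_{i+1}/W_i$ for $1\leq i<n$, and likewise for $W'$. Each basis of $W$ therefore extends uniquely to a basis adapted to the $V_i$ in which $T$ is a block Jacobi matrix. Conversely, if $T$ is a block Jacobi matrix in some basis, then the first and last $m$ basis vectors span an opposite pair, which gives back that basis. Two bases give the same matrix exactly when they differ by an element of the centralizer.
\end{proof}

So for $m\geq2$ and $q\geq q_0$, every block companion matrix is similar to a block Jacobi matrix. We also obtain a tridiagonal version of the fiber count that Ghorpade, Hasan and Kumari \cite{GHK} asked for and that follows from \cite{CT}.

\begin{Cor}
Let $m\geq2$ and $q\geq q_0$. For every monic irreducible $f$ of degree $mn$, the proportion of block Jacobi matrices with characteristic polynomial $f$ is
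\begin{align*}
\frac{\pi_{m-1}^2}{\pi_{2m-1}}\,q^{-mn}\left(1+O(q^{1-cn})\right).
\end{align*}
\end{Cor}

\begin{proof}
Let $T$ be multiplication by a root of $f$ on $\F_{q^{mn}}$. Its centralizer has order $q^{mn}-1$, and by the theorem of Chen and Tseng \cite{CT},
\begin{align*}
S(T)=\frac{q^{mn}-1}{q^m-1}\,q^{m(m-1)(n-1)}.
\end{align*}
Substitute this into \eqref{formula} and apply Proposition \ref{jacobi}.
\end{proof}

\section{Matrix Numerators}
We now return to continued fractions. Let $f\in R$ be any monic polynomial of degree $n\geq1$. The degree of a vector is the largest degree of an entry, with $\deg0=-\infty$.

\begin{Def}
A matrix $A\in\Mat_m(R/f)$ is a $J$-\emph{numerator} of $f$ if
\begin{align*}
\deg a+\deg(aA\bmod f)\geq n-J
\end{align*}
for all nonzero $a\in R^m$ with $\deg a<n$.
\end{Def}

For $m=1$, this says that $A$ is prime to $f$ and that all partial quotients of $A/f$ have degree at most $J$.

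\begin{Cor}\label{numerators}
Let $m\geq2$. If $q\geq q_0$, then every $f$ has a $1$-numerator, and the number of them is
\begin{align*}
|\GL_m(R/f)|\,\frac{\pi_m^{\,n}}{\pi_{2m-1}}\left(1+O(q^{1-cn})\right).
\end{align*}
Moreover, there is $J_0=J_0(m)$ such that, over every finite field, every $f$ has a $J_0$-numerator.
\end{Cor}

\begin{proof}
Let $T$ be multiplication by $x$ on $V=(R/f)^m$. Then $e_0=1$ exactly when $w$ is a basis of $V$ over $R/f$, so $p=|\GL_m(R/f)|\,q^{-m^2n}$. For such $w$, write $w'=Aw$. Then $e_k=0$ exactly when some nonzero $a$ has $\deg a<k$ and $\deg(aA\bmod f)<n-k$. Thus $e_0e_1\cdots e_n=1$ if and only if $A$ is a $1$-numerator. The first claim follows from Corollary \ref{pairs} and \eqref{dictionary}.

For the second claim we may assume $q<q_0$. Take $J=\lceil\max(100,8/c_1)\rceil$. If $e_I=1$, then $A$ is a $J$-numerator, as one sees from the least $k\in I$ exceeding $\deg a$. Proposition \ref{exact} gives $\kappa_{J'}\geq\pi_m^{J'}\geq4^{-J}$, and \eqref{quarter} gives $\kappa_J^r\geq4^{-n/J}\geq q^{-c_1n/4}$. Also $p\geq4^{-\omega}$, where $\omega$ is the number of distinct irreducible factors of $f$. Since $q$ is bounded, $\omega=o(n)$. So the main term in Theorem \ref{main} exceeds the error for all $n$ larger than some $n_1=n_1(m)$. For $n\leq n_1$, the identity matrix is an $n_1$-numerator.
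\end{proof}

\begin{Rem}
In this case the first $n$ coefficients of $A/f$ already determine $A$, while the conditions involve $2n-1$ coefficients. The count is therefore as tight as in the scalar problem. What $m\geq2$ supplies is a move that fixes one end of the continued fraction and commutes with a move that fixes the other. We know no substitute for this when $m=1$. We also leave open whether \eqref{formula} holds for small $q$, and whether every individual splitting subspace has an opposite.
\end{Rem}

\appendix
\section{Proof of Lemma \ref{equi}}\label{appendix}
We use Margulis's thickening argument, followed by Venkatesh's method \cite{Ve} for passing from a continuous unipotent orbit to a discrete one.

\begin{proof}
Fix a basis $w$ of a splitting subspace. It is enough to bound $\avg_{w'}\Phi(\Lambda(w,w'))-\av{\Phi}$. Every $w'$ is uniquely $-Zw$ with $Z\in\Mat_m(R)$ and $|Z|<q^n$, and then $\Lambda(w,w')=\Lambda_0u(Z)$, where $\Lambda_0=\Lambda(w,0)\in X_0$. Let $\mathcal{B}$ be the compact group $\{Z\in\Mat_m(K):|Z|<q^n\}$.

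We first show that, for $\Psi:X\to[0,1]$ of level $L$,
\begin{align}\label{horosphere}
\Big|\avg_{Z\in\mathcal{B}}\Psi(\Lambda_0u(Z))-\av{\Psi}\Big|\leq q^{CL-n/4}.
\end{align}
Let $k=\lfloor n/2\rfloor$; we may assume $k>L$. Let $d\in G$ be the matrix $(a,b)\mapsto(x^ka,x^{-k}b)$. The average in \eqref{horosphere} is that of $d^{-1}\Psi$ over the lattices
\begin{align*}
\Lambda_0u(Z)d=\Lambda_0d\,u(Z'),\qquad|Z'|<q^{n-2k},
\end{align*}
all of which lie in $X_k$. The function $d^{-1}\Psi$ is fixed by $d^{-1}G_Ld$. This group contains the block lower triangular elements of $G_L$, as well as $v_1(y)$ for $|y|\leq q^{2k-L}$. Every element of $G_L$ is a product of some $u(Z'')$ with $|Z''|\leq q^{-L}$ and a block lower triangular element of $G_L$. So the average does not change if we further multiply each lattice by a random element of $G_L$. It therefore equals $\av{\mu\cdot d^{-1}\Psi}$, where $\mu$ is a probability density of level $L$ supported on $X_k$.

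The stabilizer of $B_k$ in $G$ is transitive on $X_k$. Its normal subgroup $\delta_k^{-1}G_{L+1}\delta_k$ lies in $G_L$ and has index at most $q^{4m^2(L+1)}$. Hence every $G_L$-orbit in $X_k$ has measure at least $\rho q^{-4m^2(L+1)}$, and $\|\mu\|^2\leq4q^{4m^2(L+1)}$. Lemma \ref{mixing}(a), with $t=-L$, $t'=L-2k$ and $j=k-L$, now gives \eqref{horosphere} for some $C\geq1$.

Next let $\Phi_0=\Phi-\av{\Phi}$. As $\Phi_0$ has level $L$, the average of $\Phi_0(\Lambda_0u(Z))$ over the polynomial matrices in $\mathcal{B}$ equals its average over the subgroup of $\mathcal{B}$ on which the fractional part has norm at most $q^{-L}$. This subgroup has index $q^{m^2(L-1)}$. So the average is a sum of that many terms
\begin{align}\label{twisted}
\avg_{Z\in\mathcal{B}}\chi(Z)\Phi_0(\Lambda_0u(Z)),
\end{align}
with $\chi$ a character of $\mathcal{B}$. Let $\nu=\lfloor n/(16C)\rfloor$, let $y$ range over the elements of $K$ with $|y|\leq q^\nu$, and put
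\begin{align*}
\Psi=\Big|\avg_y\chi(yE_{11})\,u_1(y)\Phi_0\Big|.
\end{align*}
Translating $Z$ by $yE_{11}$ shows that \eqref{twisted} is at most $\avg_{Z\in\mathcal{B}}\Psi(\Lambda_0u(Z))$ in absolute value. Applying Lemma \ref{mixing}(b) when $|y|>q^{\nu/2}$, we find
\begin{align*}
\av{\Psi}^2\leq\av{\Psi^2}\leq\avg_y\left|\Cov(u_1(y)\Phi_0,\Phi_0)\right|\leq q^{-\nu/2}+2q^{L/2-\nu/4}.
\end{align*}
The function $\Psi$ has level $L+2\nu$. By \eqref{horosphere}, the sum of all the terms \eqref{twisted} is thus at most
\begin{align*}
q^{m^2L}\left(2q^{L/4-\nu/8}+q^{CL-n/8}\right)\leq q^{C_0L-c_0n}
\end{align*}
in absolute value, for suitable $C_0$ and $c_0$.
\end{proof}

\end{document}
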